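# A Pigeonhole Proof of the Multiply-Recursive Bounds for Higman's Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Schmitz and Schnoebelen that bounds controlled bad sequences over sums and products of subword orderings. By the pigeonhole principle, the times at which a bad sequence leaves certain simple regular languages obey the recursion of the fast-growing hierarchy, and one induction then gives the theorem.

## 1 Introduction

**Well-quasi-orderings** (wqo's) are the quasi-orderings without infinite bad sequences, where a sequence is *bad* if none of its elements is below or equal to a later one. By Higman's Lemma, the set $\Gamma_p^*$ of words over $p$ letters is a wqo under the subword ordering. Many algorithms, such as those that verify lossy channel systems, terminate for this reason.

**Complexity.** The running time of such an algorithm depends on how long a bad sequence can be when its elements grow at a prescribed rate. For words, Schmitz and Schnoebelen (2011) proved the following, where $\mathscr F_\alpha$ is level $\alpha$ of the extended Grzegorczyk hierarchy.

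> **Length Function Theorem.** *Fix $p\ge2$ and a smooth primitive-recursive function $g$. Some function of $n$ in $\mathscr F_{\omega^{p-1}}$ bounds the length of every bad sequence $w_0,w_1,\dots$ over $\Gamma_p^*$ in which $|w_i|<g^i(n)$ for all $i$.*

Their Main Theorem (Theorem 5.3 there) is more general. It covers all finite sums and products of finite alphabets and subword orderings, and it accounts for the level of $g$.

**Our Contribution.** We prove that Main Theorem in full, in three steps.

1. We rank simple regular expressions, called *patterns*, by ordinals below $\omega^\omega$. If $u$ and $v$ match the same pattern and $u$ is not a subword of $v$, then $v$ matches a pattern of lower rank and not much larger size.
2. We record the time $J_\alpha(i)$ at which the sequence, read from position $i$, first leaves *all* small patterns of rank below $\alpha$. The pigeonhole principle bounds $J_{\alpha+1}$ by an iterate of $J_\alpha$.
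3. One induction compares $J_\alpha$ with the standard fast-growing functions.

The first step is classical, and the simplification comes from the second. We never describe the set of words that the sequence may still use, so we need not assign an ordinal to that set or find the slowest way for it to shrink. The only results imported into the argument are the basic facts about the classes $\mathscr F_\alpha$ in Fact 5.1.

**Comparison with Existing Work.** For $\mathbb N^\ell$ (Dickson's Lemma), McAloon (1984) obtained bounds through large finite sets, and Figueira et al. (2011) obtained tight ones. Berger and Schwichtenberg (2017) derive a bound for $\mathbb N^2$ from the finite pigeonhole principle.

For $\Gamma_p^*$, the bounds of Weiermann (1994) and of Cichoń and Tahhan Bittar (1998) predate the Main Theorem and are expressed in other hierarchies. The closest work, and the simplest earlier proof of that theorem known to us, is that of Schmitz and Schnoebelen (2011). Their method also underlies their lecture notes (2012) and recent extensions such as that of Balasubramanian and Schmidt (2026). It has four stages:

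- Residuals are approximated in an algebra of normed reflections.
- The approximations are translated into derivatives of ordinals below $\omega^{\omega^\omega}$.
- A maximum over derivatives is bounded in a length hierarchy, using lean ordinals, predecessors, pointwise orderings and monotonicity lemmas.
- The bound is transferred to $\mathscr F_\alpha$ through Hardy functions and relativized fast-growing functions.

Our proof keeps the combinatorial fact behind the first stage and uses none of this machinery. Another possible route is to turn bad sequences into descending sequences of ordinals and apply the length function theorem of Schmitz (2014). That theorem is itself proved with predecessors and pointwise orderings, and it leaves the fourth stage to be done.

Several of our ingredients are borrowed. Patterns and their decomposition are essentially the sequential regular expressions of Murthy and Russell (1990), and the same decomposition is behind Proposition 3.6 of Schmitz and Schnoebelen (2011). The ranks are exponents of the maximal order types of de Jongh and Parikh (1977). Cutting a sequence into blocks at successor ordinals, and bounding coefficients at limits, are familiar from Ketonen and Solovay (1981) and Buchholz et al. (1994). Shifting the index by the level of the control function goes back to Cichoń and Wainer (1983). We have not found the exit-time argument of Section 4 in the literature.

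**Outline of the Paper.** Section 2 fixes the setting. Sections 3, 4 and 5 carry out the three steps, ending with the Main Theorem, and Section 6 lists its usual instances. All proofs are given in the two appendices.

## 2 Exponential Wqo's and Controlled Bad Sequences

The definitions in this section are those of Schmitz and Schnoebelen (2011). All ordinals are below $\varepsilon_0$. On ordinals, $+$ is the ordinary sum, and $\oplus$ and $\otimes$ are the natural sum and product. We write $f^i$ for the $i$th iterate of a function $f$.

**Exponential Nwqo's.** A *normed wqo* (nwqo) is a wqo whose elements $z$ have norms $|z|\in\mathbb N$, with finitely many elements of each norm. We use the following ones.

- The alphabet $\Gamma_p=\{a_1,\dots,a_p\}$ is ordered by equality, and its letters have norm $0$.
- In $\Gamma_p^*$ the norm is the length, and $u\le v$ means that $u$ is obtained from $v$ by deleting zero or more letters.
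- A disjoint sum $A+B$ inherits its order and norm from $A$ and $B$. Elements of different summands are incomparable.
- A product $A\times B$ is ordered componentwise and has the maximum norm.

An nwqo is *exponential* if it is built from the $\Gamma_p$ and the $\Gamma_p^*$ by finite sums and products. Its *maximal order type* is given by
$$o(\Gamma_p)=p,\qquad o(\Gamma_0^*)=1,\qquad o(\Gamma_{p+1}^*)=\omega^{\omega^p},$$
$$o(A+B)=o(A)\oplus o(B),\qquad o(A\times B)=o(A)\otimes o(B).$$

Distributing products over sums preserves orders, norms and $o$. Also, $\Gamma_0^*$ is the empty product, and $\Gamma_p$ is a sum of $p$ empty products. Every exponential nwqo can therefore be written as
$$A=\sum_{r=1}^m\ \prod_{t=1}^{\ell_r}\Gamma^*_{p_{r,t}},\qquad\text{with}\qquad o(A)=\bigoplus_{r=1}^m\omega^{\beta_r},\qquad \beta_r=\bigoplus_{t=1}^{\ell_r}\omega^{p_{r,t}-1},\tag{1}$$
where $\ell_r\ge0$ and $p_{r,t}\ge1$. Thus $o(A)<\omega^{\beta+1}$ says exactly that $\beta_r\le\beta$ for all $r$. The empty nwqo has no nonempty sequences, so we assume $m\ge1$.

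**Controlled Bad Sequences.** Throughout, the *control function* $g:\mathbb N\to\mathbb N$ is *smooth*: it is strictly increasing and $g(x)>x$ for all $x$.

**Definition 2.1 (Length Function).** A sequence $z_0,\dots,z_{L-1}$ over $A$ is *bad* if $z_i\not\le z_j$ whenever $i<j$. It is *$(g,n)$-controlled* if $|z_i|<g^i(n)$ for all $i$. We write $L_{A,g}(n)$ for the supremum of the lengths $L$ of the $(g,n)$-controlled bad sequences over $A$.

## 3 Patterns and Their Ranks

**Definition 3.1 (Patterns).** An *atom* over a finite alphabet $\Sigma$ is a letter of $\Sigma$ or an expression $B^*$ with $B\subseteq\Sigma$. A *pattern* $P$ is a finite sequence of atoms, read as a regular expression. We write $w\in P$ when the word $w$ matches $P$. The *size* $|P|$ is the number of atoms of $P$, and its *rank* is
$$\operatorname{rk}P=\omega^{|\Sigma|-1}\cdot c_{|\Sigma|}+\dots+\omega\cdot c_2+c_1,$$
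where $c_q$ counts the occurrences in $P$ of atoms $B^*$ with $|B|=q$.

The atom $\emptyset^*$ matches only the empty word and adds nothing to the rank. Every coefficient of $\operatorname{rk}P$ is at most $|P|$.

**Proposition 3.2 (Rank Reduction, see App. A.1).** *If $u,v\in P$ and $u\not\le v$, then $v\in Q$ for some pattern $Q$ with $\operatorname{rk}Q<\operatorname{rk}P$ and $|Q|\le|P|+2|u|$.*

**Example 3.3.** The words $u=aba$ and $v=bbaabb$ match $\{a,b\}^*$, which has rank $\omega$. A left-to-right search for $u$ in $v$ finds $a$, then $b$, and then fails. This shows that $v$ matches $\{b\}^*\,a\,\{a\}^*\,b\,\{b\}^*$, which has rank $3$.

**Sums and Products.** Writing a tuple as a single word with separators reduces every exponential nwqo to a finite union of patterns.

**Proposition 3.4 (Encoding, see App. A.2).** *For $A$ as in (1), there are a finite alphabet $\Sigma$, an integer $c\ge1$, and patterns $P_1,\dots,P_m$ over $\Sigma$ with $|P_r|\le c$ and $\operatorname{rk}P_r=\beta_r$, such that the following holds. Every $(g,n)$-controlled bad sequence of length $L$ over $A$ yields a bad sequence of words $w_0,\dots,w_{L-1}$, each matching some $P_r$, with $|w_i|\le c\cdot g^i(n)$.*

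## 4 Bounding Exit Times by the Pigeonhole Principle

Fix a bad sequence $w_0,\dots,w_{L-1}$ over $\Sigma^*$. For $j\ge L$, let $w_j$ be a dummy symbol that matches no pattern. Fix also a *scale*, by which we mean an infinite sequence $s_0<s_1<\cdots$ of natural numbers such that
$$s_i+2|w_i|\le s_{i+1}\qquad\text{for all }i<L.\tag{2}$$
Let $\mathcal P_i$ be the finite set of all patterns over $\Sigma$ of size at most $s_i$.

**Definition 4.1 (Exit Times).** For $\alpha<\omega^\omega$ and $i\in\mathbb N$, let
$$J_\alpha(i)=1+\min\{\,j\ge i\mid w_j\text{ matches no }P\in\mathcal P_i\text{ with }\operatorname{rk}P<\alpha\,\}.$$

The dummy symbols ensure that the minimum exists. Iterating $J_\alpha$ cuts the sequence into blocks, each ending with a word that matches no small pattern of rank below $\alpha$. By Rank Reduction, no two of these final words can match the same small pattern of rank at most $\alpha$. This gives the central estimate.

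**Proposition 4.2 (Pigeonhole, see App. A.3).** *Let $\mathcal Q\subseteq\mathcal P_i$ consist of at most $N$ patterns, all of rank at most $\alpha$. Then some $w_j$ with $i\le j<J_\alpha^{N+1}(i)$ matches no pattern of $\mathcal Q$.*

**Fundamental Sequences.** Write a limit ordinal as $\lambda=\delta+\omega^\mu$, where all exponents in the Cantor normal form of $\delta$ are at least $\mu$. For $x\in\mathbb N$, set $\lambda_x=\delta+\omega^\nu\cdot x$ if $\mu=\nu+1$, and $\lambda_x=\delta+\omega^{\mu_x}$ if $\mu$ is a limit.

**Corollary 4.3 (Exit Recursion, see App. A.4).** *For all $i$, all $\alpha<\omega^\omega$, all limits $\lambda<\omega^\omega$ and all $y>s_i$,*
$$J_0(i)=i+1,\qquad J_{\alpha+1}(i)\le J_\alpha^{|\mathcal P_i|+1}(i),\qquad J_\lambda(i)=J_{\lambda_y}(i).\tag{3}$$

## 5 Classifying $L$ in the Fast-Growing Hierarchy

**The Fast-Growing Functions** are defined by a recursion of the same shape as (3):
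$$F_0(x)=x+1,\qquad F_{\alpha+1}(x)=F_\alpha^x(x),\qquad F_\lambda(x)=F_{\lambda_x}(x).\tag{4}$$
An immediate induction gives $F_\alpha(x)\ge x$. The class $\mathscr F_\alpha$ is generated from $F_\alpha$, addition, the constants and the projections by substitution and limited recursion. These are the conventions under which Schmitz and Schnoebelen (2011, App. C.7) define the classes.

**Fact 5.1** (Löb and Wainer, 1970; see also Schmitz, 2016, Section 2.2).

1. *The class $\mathscr F_2$ contains the elementary functions, and $\mathscr F_\alpha\subseteq\mathscr F_{\alpha'}$ whenever $\alpha\le\alpha'$.*
2. *For $\alpha\ge2$, every unary function in $\mathscr F_\alpha$ is eventually bounded by $F_\alpha^k$ for some $k\ge1$.*

**Choosing the Scale.** Suppose that $g$ is eventually bounded by a function in $\mathscr F_\gamma$, where $\gamma\ge2$. Given $A$, take $\Sigma$ and $c$ from Proposition 3.4. Let $K$ be one more than the number of atoms over $\Sigma$, so that at most $K^x$ patterns have size at most $x$. Let $d$ be the largest coefficient in the Cantor normal form of $\gamma$.

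Consider the power $h(x)=(g(x))^x$. This function is increasing and outgrows every exponential. By Fact 5.1, it is eventually bounded by a function in $\mathscr F_\gamma$, and hence by an iterate of $F_\gamma$. So there are constants $k\ge1$ and $n_0\ge c$ such that
$$\max\{\,(2c+1)x,\ \ k(K^x+1),\ \ x+d+1\,\}\ \le\ h(x)\ \le\ F_\gamma^k(x)\qquad\text{for all }x\ge n_0.\tag{5}$$

Now take any $n$ and any $(g,n)$-controlled bad sequence over $A$. Encode it as $w_0,\dots,w_{L-1}$ by Proposition 3.4, and put
$$s_i=h^i(n+n_0).$$
This sequence is strictly increasing. Since $g$ is increasing and $g(x)\le h(x)$ for $x\ge1$, we have $g^i(n)\le s_i$. Hence $s_i+2|w_i|\le(2c+1)s_i\le s_{i+1}$ for $i<L$. So the $s_i$ form a scale, and Section 4 applies.

**Bounding the Exit Times.** Put $G_0=F_\gamma^k$, and $G_\alpha=F_{\gamma+\alpha}$ for $\alpha>0$. Comparing (3) with (4), clause by clause, gives the following bound.

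**Proposition 5.2 (See App. B.1).** *For all $\alpha<\omega^\omega$ and $i,x\in\mathbb N$,*
$$s_{i+1}\le x\quad\text{implies}\quad s_{J_\alpha(i)+1}\le G_\alpha(x).$$

The encoded sequence stays within $m$ fixed patterns, so by Proposition 4.2 it is over after $m+1$ exits. This yields the theorem.

**Theorem 5.3 (Main Theorem, see App. B.2).** *Let $A$ be an exponential nwqo with $o(A)<\omega^{\beta+1}$, and suppose that some function in $\mathscr F_\gamma$ eventually bounds the smooth control function $g$. Then $L_{A,g}$ is bounded by a function in $\mathscr F_{\max(\gamma,2)+\beta}$. In particular, the bound can be taken in*

- *$\mathscr F_\beta$ when $\gamma<\omega$ and $\beta\ge\omega$;*
- *$\mathscr F_{\gamma+\beta}$ when $\gamma\ge2$ and $\beta<\omega$.*

The two listed cases are the Main Theorem of Schmitz and Schnoebelen (2011).

## 6 Instances Used in Verification

**Words.** For $A=\Gamma_p^*$ with $p\ge2$, take $\beta=\omega^{p-1}$. Every primitive-recursive $g$ lies in $\mathscr F_\gamma$ for some finite $\gamma$, so we obtain the Length Function Theorem.

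**Counters.** Since $\mathbb N$ is isomorphic to $\Gamma_1^*$, the nwqo $\Gamma_q\times\mathbb N^\ell$ is exponential, with $\beta=\ell$. For $\gamma\ge2$ we recover the $\mathscr F_{\gamma+\ell}$ bound of Figueira et al. (2011).

**Lossy Channel Systems.** A system with $q$ states, $\ell\ge1$ channels and $p\ge2$ messages has its configurations in $\Gamma_q\times(\Gamma_p^*)^\ell$. With a primitive-recursive control, the bound lies in $\mathscr F_{\omega^{p-1}\cdot\ell}$. This is the estimate that Schmitz and Schnoebelen (2011, Section 6) apply to reachability and termination.

## 7 Concluding Remarks

The proof counts all patterns of a given size, whether or not the sequence ever meets them. This costs one exponential in $h$, which the classes $\mathscr F_\gamma$ with $\gamma\ge2$ absorb, so the Main Theorem loses nothing. We do not recover the finer intermediate estimate of Schmitz and Schnoebelen (2011, Proposition 5.2), which is stated in the length hierarchy over $x\cdot g(x)$.

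After the encoding, the argument uses only three properties of patterns: there are few of each size, their size bounds the coefficients of their rank, and they satisfy Rank Reduction. It would be interesting to find families of sets with similar properties for multisets and trees.

## A Proofs for Patterns and Exit Times

### A.1 Proof of Proposition 3.2 (Rank Reduction)

Factor $u=u_1\cdots u_\ell$ and $v=v_1\cdots v_\ell$ along the $\ell$ atoms of $P$. Since $u\not\le v$, there is a $t$ with $u_t\not\le v_t$. The $t$th atom cannot be a letter, so it is some $B^*$.

Write $u_t=b_1\cdots b_q$. In $v_t$, look for the first $b_1$, then for the first $b_2$ after it, and so on. The search fails at some $b_j$ with $1\le j\le q$. Therefore $v_t$ matches
$$(B\setminus\{b_1\})^*\ b_1\ \cdots\ (B\setminus\{b_{j-1}\})^*\ b_{j-1}\ (B\setminus\{b_j\})^*.$$
Let $Q$ be $P$ with its $t$th atom replaced by these $2j-1$ atoms. Then $v\in Q$ and $|Q|\le|P|+2|u|$. In the rank, the coefficient of $\omega^{|B|-1}$ drops by one, and the coefficients of higher powers do not change. Hence $\operatorname{rk}Q<\operatorname{rk}P$. ∎

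### A.2 Proof of Proposition 3.4 (Encoding)

Let $\Sigma$ consist of the letters of all the $\Gamma_{p_{r,t}}$ and of $m$ new letters $\#_1,\dots,\#_m$. Let $c=1+2\max_r\ell_r$. Encode an element $(u_1,\dots,u_{\ell_r})$ of the $r$th summand by the word
$$\#_r\,u_1\,\#_r\cdots u_{\ell_r}\,\#_r,\qquad\text{which matches}\qquad P_r=\#_r\,\Gamma^*_{p_{r,1}}\,\#_r\cdots\Gamma^*_{p_{r,\ell_r}}\,\#_r.$$
When $\ell_r=0$, both are just $\#_r$. We have $|P_r|\le c$ and $\operatorname{rk}P_r=\beta_r$. If the element has norm less than $y$, then $y\ge1$ and its code has length at most $\ell_r y+1\le cy$.

Suppose that the code of $z$ is a subword of the code of $z'$. Then both codes use the same separator $\#_r$, so both contain it exactly $\ell_r+1$ times. The embedding must match these occurrences in order. It therefore embeds each component of $z$ in the corresponding component of $z'$, which means $z\le z'$. So the encoding preserves badness. ∎

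### A.3 Proof of Proposition 4.2 (Pigeonhole)

Put $i_t=J_\alpha^t(i)$ and $j_t=i_{t+1}-1$. Then
$$i=i_0\le j_0<i_1\le j_1<\dots<i_N\le j_N<i_{N+1},$$
and by Definition 4.1,
$$w_{j_t}\text{ matches no pattern in }\mathcal P_{i_t}\text{ of rank below }\alpha.\tag{6}$$

Suppose that each of $w_{j_0},\dots,w_{j_N}$ matches a pattern of $\mathcal Q$. Then none of them is a dummy. Two of them, say $w_{j_t}$ and $w_{j_{t'}}$ with $t<t'$, match the same $P\in\mathcal Q$. Since the sequence is bad, $w_{j_t}\not\le w_{j_{t'}}$.

By Proposition 3.2, $w_{j_{t'}}$ matches a pattern $Q$ with $\operatorname{rk}Q<\operatorname{rk}P\le\alpha$ and, using (2),
$$|Q|\ \le\ s_i+2|w_{j_t}|\ \le\ s_{j_t}+2|w_{j_t}|\ \le\ s_{j_t+1}\ \le\ s_{i_{t'}}.$$
Thus $Q\in\mathcal P_{i_{t'}}$, which contradicts (6) for $t'$. ∎

### A.4 Proof of Corollary 4.3 (Exit Recursion)

No pattern has rank below $0$, so $J_0(i)=i+1$.

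The second clause is Proposition 4.2, with $N=|\mathcal P_i|$ and with $\mathcal Q$ the set of all patterns in $\mathcal P_i$ of rank at most $\alpha$.

For the third clause, write $\lambda=\delta+\omega^{q+1}$ and $\lambda_y=\delta+\omega^q\cdot y$. In every ordinal $\rho$ with $\lambda_y\le\rho<\lambda$, the coefficient of $\omega^q$ is at least $y$. Since $y>s_i$, no pattern in $\mathcal P_i$ has such a rank. So $J_\lambda(i)$ and $J_{\lambda_y}(i)$ are defined by the same set of patterns. ∎

## B Proofs for the Classification of $L$

### B.1 Proof of Proposition 5.2

We use induction on $\alpha$, for all $i$ and $x$ at once. Assume $x\ge s_{i+1}=h(s_i)$. By (5),
$$x\ge k(|\mathcal P_i|+1)\qquad\text{and}\qquad x-d>s_i.\tag{7}$$

**Zero.** We have $s_{J_0(i)+1}=h(s_{i+1})\le h(x)\le F_\gamma^k(x)=G_0(x)$.

**Successor.** Let $M=|\mathcal P_i|+1$. By (3), followed by $M$ applications of the induction hypothesis,
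$$s_{J_{\alpha+1}(i)+1}\ \le\ s_{J_\alpha^M(i)+1}\ \le\ G_\alpha^M(x).$$
The function $G_\alpha^M$ is $F_{\gamma+\alpha}$ iterated either $M$ or $kM$ times, hence at most $x$ times by (7). Applying $F_{\gamma+\alpha}$ never decreases a number, so
$$G_\alpha^M(x)\le F_{\gamma+\alpha}^x(x)=G_{\alpha+1}(x).$$

**Limit.** Write $\lambda=\delta+\omega^{q+1}$, where all exponents of $\delta$ exceed $q$. Split the Cantor normal form of $\gamma+\delta$ as $\eta+\omega^q\cdot e+\zeta$, where all exponents of $\eta$ exceed $q$, $e\in\mathbb N$, and $\zeta<\omega^q$. If $\delta>0$ then $e=0$, and otherwise $e$ is the coefficient of $\omega^q$ in $\gamma$. In both cases $e\le d$.

Put $y=x-e$, so that $y>s_i$ by (7). Since $\gamma+\lambda=\eta+\omega^{q+1}$ and $y>0$,
$$(\gamma+\lambda)_x=\eta+\omega^q\cdot x=(\eta+\omega^q\cdot e+\zeta)+\omega^q\cdot y=\gamma+\lambda_y.$$
We have $0<\lambda_y<\lambda$, so (3) and the induction hypothesis give
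$$s_{J_\lambda(i)+1}=s_{J_{\lambda_y}(i)+1}\le F_{\gamma+\lambda_y}(x)=F_{(\gamma+\lambda)_x}(x)=G_\lambda(x).$$
This completes the induction. ∎

### B.2 Proof of Theorem 5.3 (Main Theorem)

By Fact 5.1(1), we may replace $\gamma$ by $\max(\gamma,2)$. By (1) and the same fact, we may lower $\beta$ to $\max_r\beta_r$, which is below $\omega^\omega$. Choose $k$ and $n_0$ as in (5). They do not depend on $n$.

Take a $(g,n)$-controlled bad sequence of length $L$ over $A$, with its encoding and scale as in Section 5. The patterns $P_1,\dots,P_m$ have rank at most $\beta$ and size at most $c\le s_0$, so they lie in $\mathcal P_0$. By Proposition 4.2, some $w_j$ with $j<J_\beta^{m+1}(0)$ matches none of them. This $w_j$ must be a dummy, so $L\le j<J_\beta^{m+1}(0)$.

By (5), $s_1\le G_0(n+n_0)$. Applying Proposition 5.2 $m+1$ times gives
$$L\ \le\ s_L\ \le\ s_{J_\beta^{m+1}(0)+1}\ \le\ G_\beta^{m+1}\bigl(G_0(n+n_0)\bigr).$$
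The right-hand side is a fixed composition of $F_{\gamma+\beta}$, $F_\gamma$ and $n\mapsto n+n_0$. It therefore belongs to $\mathscr F_{\gamma+\beta}$ as a function of $n$, and it bounds $L_{A,g}(n)$ for every $n$.

For the original $\gamma$ and $\beta$, the ordinal $\max(\gamma,2)+\beta$ equals $\beta$ when $\gamma<\omega\le\beta$, and equals $\gamma+\beta$ when $\gamma\ge2$. This gives the two listed cases. ∎
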